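\documentclass[aps,prl,reprint,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal compute scaling across the dynamical phases of looped transformers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A looped transformer slows down when evidence is about to erase a stored decision. At a fold this produces an $N^{-2}$ tail of iteration counts, but comparable laws for other dynamical phases have been lacking. Here we prove that a heavy tail is unavoidable however the stored state loses stability, and we find the lightest possible tail in every latent dimension $d$. With no genericity assumption, the $(d+1)$th moment of the relaxation time diverges, and the tail exponent of the passage time is at most $2$, $4$, and $2d-1$ for $d=1$, $d=2$, and $d\ge3$. All these bounds are attained. An exactly solvable normalized block realizes a phase with tail $N^{-n}$ for every $n\ge2$, each with a parameter-free amplitude relation; the fold is the case $n=2$. A Neimark--Sacker crossing also has a law, with exponent one and infinite mean cost. Finally, linear extrapolation changes the passage tail of any generic fold network from $N^{-2}$ to $N^{-4}$ without retraining, whereas no smooth stationary accelerator that retains its memory branch can improve its relaxation exponent.
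\end{abstract}

\maketitle

\textit{Introduction.}---Looped transformers spend test-time compute by repeating a single block~\cite{dehghani,geiping}. With evidence $h$ held fixed, inference is the iteration
\begin{equation}
z_{t+1}=F(z_t;h).
\end{equation}
Kim recently showed that equally accurate networks can lose a stored decision through different bifurcations, and that the bifurcation matters for the cost~\cite{kim}. At a fold, the passage time $\tau$ and the spectral gap $\Gamma$ at distance $\varepsilon$ on either side of threshold satisfy
\begin{equation}
\tau(\varepsilon)\,\Gamma(-\varepsilon)\to\pi,\qquad P(\tau>N)\sim N^{-2}.
\label{eq:kim}
\end{equation}
No corresponding law was found in the Neimark--Sacker phase, and nongeneric networks were left without one. Fold passage times have since been predicted in feedback loops of pretrained language models~\cite{jones}.

These results describe one bifurcation. They leave open whether a different phase could remove the heavy tail, or at least improve on $N^{-2}$. We answer both questions by asking \emph{how light the tail can be for an arbitrary smooth network}. Our bounds use no normal form, and explicit maps attain them. Table~\ref{tab} collects the results.

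\textit{Setup.}---Let $z\in\mathbb R^d$ and $J=\partial_zF$. If the state is normalized to a sphere, $d$ is the dimension of the sphere and we use local coordinates. A stored decision is a linearly stable fixed point at $h=0$. Continue it in $h$ for as long as it stays linearly stable, obtaining a branch $z(h)$ on $0\le h<h_c$. We call the memory \emph{erasable} if $h_c$ is finite and the branch lies in a compact set near which $F$ is smooth. This is our only general assumption on the network. It covers the fold and Neimark--Sacker phases and every degenerate loss of stability. It excludes branches that stay stable at all fields.

Let $z_c$ be any limit point of $z(h)$ as $h\uparrow h_c$, and put
\[
\varepsilon=h-h_c,\quad J_c=J(z_c;h_c),\quad G=\partial_hF(z_c;h_c).
\]
The spectral radius of $J_c$ is one. It is at most one by continuity, and if it were smaller the implicit function theorem would continue the stable branch past $h_c$.

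We study the two times that enter Eq.~(\ref{eq:kim}). Below threshold, the \emph{relaxation time} is
\[
T=1/\Gamma,\qquad \Gamma=1-\max_i|\lambda_i|,
\]
where $\lambda_i$ are the eigenvalues of $J$ on the branch. To within one iteration, $T$ is the asymptotic cost of reducing the error by a factor $e$. Above threshold, the \emph{passage time} $\tau$ is the first time at which the orbit launched from $z_c$ leaves a fixed neighborhood $U$ of $z_c$. It is infinite if the orbit never leaves.

The workload draws $h$ from a density $p$ that is continuous at $h_c$, with $p_c=p(h_c)>0$. Statistics of $T$ count instances with $h<h_c$, and those of $\tau$ count instances with $h>h_c$. Lower bounds hold for every such workload and every $U$. Exact asymptotics refer to a workload in a narrow window around $h_c$ and, unless stated otherwise, a small ball $U$. We write $\simeq$ when a ratio tends to one. The positive constants $c$ and $C$ may depend on the network, $p$, and $U$, but not on $\varepsilon$ or $N$.

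\begin{table}[b]
\caption{\label{tab}Workload tails, up to constant factors. The fold passage law is that of Ref.~\cite{kim}. The two optima in the last row are attained by different maps.}
\begin{ruledtabular}
\begin{tabular}{lcc}
phase & $P(T>N)$ & $P(\tau>N)$\\
\hline
supercritical Neimark--Sacker & $N^{-1}$ & no escape\\
subcritical Neimark--Sacker & $N^{-1}$ & $N^{-1}\ln N$\\
fold & $N^{-2}$ & $N^{-2}$\\
fold with extrapolation & $N^{-2}$ & $N^{-4}$\\
order $n$ ($d=n-1$) & $N^{-n}$ & $N^{-n}$\\
optimal exponent, $d\ge3$ & $N^{-(d+1)}$ & $N^{-(2d-1)}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\textit{What stability constrains.}---Let $m\in\{0,\dots,d\}$ be the algebraic multiplicity of the eigenvalue $1$ of $J_c$. Our first result is that \emph{every erasable memory satisfies}
\begin{equation}
\langle T^{\,m+1}\rangle=\infty .
\label{eq:moment}
\end{equation}
Hence $P(T>N)=O(N^{-\theta})$ is impossible for $\theta>m+1$, and in particular for $\theta>d+1$.

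The proof compares two estimates. Let $\ell(h)$ be the distance from $(z(h),h)$ to $(z_c,h_c)$, and consider the part of the branch where $\ell<\ell_0$, with $\ell_0$ small.

First, group the eigenvalues of $J$ that lie near the unit-modulus eigenvalues of $J_c$. Individually they need not be Lipschitz functions of $J$. Their product $D$, however, is analytic in $J$, because the group is separated from the rest of the spectrum~\cite{kato}. Since $|D|=1$ at $J_c$, we have $|D|\ge1-C\ell$. On the stable branch each factor has modulus at most $1-\Gamma$, so $|D|\le1-\Gamma$. Therefore
\begin{equation}
\Gamma\le C\ell .
\label{eq:gap}
\end{equation}

Second, $dz/dh=(\mathbb I-J)^{-1}\partial_hF$. Exactly $m$ eigenvalues lie near $1$, each with $|1-\lambda_i|\ge\Gamma$, and the others stay away from $1$. Thus $|\det(\mathbb I-J)|\ge c\,\Gamma^m$, and Cramer's rule gives
\begin{equation}
|d\ell/dh|\le1+\|dz/dh\|\le C\,\Gamma^{-m}.
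\label{eq:speed}
\end{equation}

Combining Eqs.~(\ref{eq:gap}) and (\ref{eq:speed}),
\[
|d\ln\ell/dh|\le C\,T^{\,m+1}\qquad(\ell<\ell_0).
\]
The function $\ln\min(\ell,\ell_0)$ is locally Lipschitz on $[0,h_c)$ and has lower limit $-\infty$ at $h_c$. Its total variation is therefore infinite on every interval ending at $h_c$, and so is $\int T^{m+1}dh$. This proves Eq.~(\ref{eq:moment}).

The argument has three further consequences. If $J$ is a normal matrix along the branch, as in gradient descent, then $\|(\mathbb I-J)^{-1}\|\le\Gamma^{-1}$ and $\langle T^2\rangle=\infty$ in every dimension. A relaxation exponent above two thus requires non-normality. Next, Eq.~(\ref{eq:gap}) alone ties the tail to the shape of the branch: for $q\ge1$,
\begin{equation}
\|z(h)-z_c\|=O(|\varepsilon|^{1/q})
\ \Rightarrow\ P(T>N)\ge cN^{-q}.
\label{eq:shape}
\end{equation}

Finally, \emph{if $F$ is real analytic, the tail is asymptotically a pure power law},
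\begin{equation}
P(T>N)\simeq CN^{-\theta},\quad \theta\in\mathbb Q,\quad 0<\theta\le m+1 .
\label{eq:rational}
\end{equation}
This applies to blocks built from softmax, regularized normalization, and GELU or SiLU. We use two properties of globally subanalytic sets~\cite{vdm}: their connected components are globally subanalytic, and a positive function of one variable with such a graph is asymptotic at an endpoint to a constant times a rational power. Within a compact semialgebraic neighborhood of the branch, the stable fixed points with $0\le h<h_c$ form such a set, since the spectral radius is semialgebraic in $J$. The branch is closed in this set, and open by the implicit function theorem, so it is a component. Hence $\Gamma\simeq C|\varepsilon|^{\beta}$ with $\beta$ rational. Equation~(\ref{eq:moment}) forces $\beta\ge1/(m+1)$, and $\theta=1/\beta$.

\textit{Passage times obey a second bound.}---Let $k$ be the size of the largest Jordan block of $J_c$ with eigenvalue on the unit circle. Put $\nu=k-1$ if $G$ lies in the range of $\mathbb I-J_c$, and $\nu=k$ otherwise. Then \emph{every erasable memory satisfies}
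\begin{equation}
\tau\ge c\,\varepsilon^{-1/(k+\nu)},\qquad P(\tau>N)\ge cN^{-(k+\nu)}.
\label{eq:passage}
\end{equation}
To see this, set $z_c=0$ and write
\[
z_{t+1}=J_cz_t+\varepsilon G+R_t,\qquad \|R_t\|\le C(\|z_t\|^2+\varepsilon^2).
\]
For $t\le N$ we have $\|J_c^t\|\le CN^{k-1}$ and $\|\sum_{s<t}J_c^sG\|\le CN^\nu$; the sum telescopes when $G$ is in the range of $\mathbb I-J_c$. With $A=C\varepsilon N^\nu\ge\varepsilon$, it follows that
\[
\|z_t\|\le A+CN^k\big(A^2+\max_{s<t}\|z_s\|^2\big).
\]
By induction, $\|z_t\|\le2A$ for all $t\le N$ provided $5CN^kA\le1$. This holds, and keeps the orbit in $U$, when $\varepsilon N^{k+\nu}$ is sufficiently small. Equation~(\ref{eq:passage}) follows.

Random initialization does not remove the heavy tail. If $\|z_0-z_c\|\le\eta N^{1-2k}$ and $0<\varepsilon\le\eta N^{-2k}$, with $\eta$ a small constant, the same induction works with $A=C\eta N^{-k}$. Any joint density of $(z_0,h)$ bounded below near $(z_c,h_c)$ therefore gives $P(\tau>N)\ge cN^{-2k-d(2k-1)}$.

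For launches from $z_c$, Eq.~(\ref{eq:passage}) allows exponents up to $2d$. When $d\ge3$, stability below threshold forbids the quadratic term needed to reach this value (Appendix~B). The \emph{optimal} bound is
\begin{equation}
P(\tau>N)\ge cN^{-\Theta_d},\quad
\Theta_d=\begin{cases}2d,&d=1,2,\\2d-1,&d\ge3.\end{cases}
\label{eq:optimal}
\end{equation}
It is attained by the fold for $d=1$, by the extrapolated scalar fold below for $d=2$, and by a polynomial map in Appendix~B for $d\ge3$.

Generic one-parameter families lose stability through a simple real eigenvalue or a simple conjugate pair~\cite{kuznetsov}. Then $m\le1$ and $k=1$, so neither tail exponent exceeds two. The fold therefore has the best exponents of any generic phase. A lighter tail has to be built into the loop.

\textit{A solvable hierarchy of phases.}---We now build one. Let $S$ be the shift on $\mathbb R^n$, with $(Sz)_j=z_{j+1}$ and $(Sz)_n=0$. On the unit sphere, of dimension $d=n-1\ge1$, define
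\begin{equation}
F(z;h)=\mathrm{Norm}\big[z+Sz+(h_cz_1-h|z_1|)\,e_n\big],
\label{eq:block}
\end{equation}
where $\mathrm{Norm}[v]=v/\|v\|$, $0<h_c<\frac12$, and $|h|\le\frac12$. This is a post-norm residual block with a linear layer and two ReLU units gated by the evidence. The decision is the sign of $z_1$, and we take $U=\{z_1>0\}$. The map is analytic on $U$ and obeys $F(-z;-h)=-F(z;h)$.

On $U$, the block performs power iteration with $W(-\varepsilon)$, where
\[
W(\sigma)=\mathbb I+S+\sigma e_ne_1^\top,\qquad [W(\sigma)-\mathbb I]^n=\sigma\,\mathbb I .
\]
These matrices are invertible for $|\sigma|<1$, so the normalization is well defined. For $\varepsilon<0$, put $s=|\varepsilon|^{1/n}$ and $\omega=e^{2\pi i/n}$. The eigenvalues are $1+s\omega^j$, and the leading eigenvector $(1,s,\dots,s^{n-1})$ gives the stored state, with $z_c=e_1$. Its multipliers are $(1+s\omega^j)/(1+s)$ for $1\le j<n$. Hence $m=d$ and
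\begin{equation}
\Gamma\simeq[1-\cos(2\pi/n)]\,|\varepsilon|^{1/n}.
\label{eq:gapn}
\end{equation}

For $\varepsilon>0$, the orbit is proportional to $v(t)=W(-\varepsilon)^te_1$ until the decision flips, and
\[
v_1(t)=\sum_{j\ge0}\binom{t}{nj}(-\varepsilon)^j .
\]
With $t=\lfloor\xi\varepsilon^{-1/n}\rfloor$, dominated convergence gives, locally uniformly in $\xi$,
\[
v_1(t)\to E_n(\xi)=\sum_{j\ge0}\frac{(-1)^j\xi^{nj}}{(nj)!}.
\]
This function satisfies $E_n^{(n)}=-E_n$ and $E_n(0)=1$, and its first $n-1$ derivatives vanish at zero. While $E_n>0$, its first $n$ derivatives are therefore negative for $\xi>0$. It is decreasing and concave there, so it has a first positive zero $\xi_n$, which is simple. Thus $\tau\simeq\xi_n\varepsilon^{-1/n}$, and
\begin{align}
P(\tau>N)&\simeq p_c\,\xi_n^{\,n}\,N^{-n},\label{eq:tailn}\\
\tau(\varepsilon)\,\Gamma(-\varepsilon)&\to\Pi_n=\xi_n\,[1-\cos(2\pi/n)].\label{eq:pin}
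\end{align}
Since $E_2=\cos\xi$, the case $n=2$ gives $\Pi_2=\pi$ and recovers Eq.~(\ref{eq:kim}). Likewise $E_4=\cos(\xi/\sqrt2)\cosh(\xi/\sqrt2)$ gives $\Pi_4=\pi/\sqrt2$. For every $n\ge3$, both times have finite variance. By Eq.~(\ref{eq:gapn}) the relaxation exponent is $n=d+1$, so Eq.~(\ref{eq:moment}) is sharp in every dimension.

The new decision is permanent. While $v_1>0$, the increment of $v_n$ is $-\varepsilon v_1<0$, so $v_2,\dots,v_n$ remain nonpositive. At time $\tau$ the whole state therefore lies in the nonpositive orthant. There the block iterates the nonnegative primitive matrix $W(h_c+h)$ and converges to the negative of its normalized Perron vector. All members of the hierarchy thus have the same switching thresholds $\pm h_c$, although their tail exponents differ.

\textit{The Neimark--Sacker crossing has its own law.}---Suppose that a simple pair $\lambda,\bar\lambda$ crosses the unit circle with $\kappa=d|\lambda|/dh>0$, while the other eigenvalues stay inside. We assume that $\lambda^j\ne1$ for $1\le j\le4$, and that $G$ has a nonzero component in the critical eigenspace. The complex normal-form amplitude $w$ obeys~\cite{kuznetsov}
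\[
|w_{t+1}|=|w_t|\,(1+\kappa\varepsilon+a|w_t|^2+\cdots),
\]
and we assume $a\ne0$. Here $m=0$ and $\Gamma=\kappa|\varepsilon|+O(\varepsilon^2)$, so
\begin{equation}
P(T>N)\simeq\frac{p_c}{\kappa N}.
\end{equation}
The mean relaxation time is infinite, as Eq.~(\ref{eq:moment}) requires.

Above threshold, let $\tau_*$ be the first time at which the orbit from $z_c$ has $|a||w|^2\ge\kappa\varepsilon/4$. Its amplitude must grow from order $\varepsilon$ to order $\varepsilon^{1/2}$ at rate $\kappa\varepsilon$. Appendix~C proves the resulting laws,
\begin{align}
\tau_*(\varepsilon)\,\Gamma(-\varepsilon)&=\tfrac12\ln(1/\varepsilon)+O(1),\label{eq:ns}\\
P(\tau_*>N)&\simeq\frac{p_c}{2\kappa}\,\frac{\ln N}{N}.\label{eq:nstail}
\end{align}
The coefficient $\frac12$ is independent of the network. In the subcritical case $a>0$, the passage time is $\tau=\tau_*+O(1/\varepsilon)$ and obeys the same laws. In the supercritical case $a<0$, the orbit does not escape, and $\tau_*$ is the time needed to reach about half the radius of the invariant circle. The bounded motion reported in Ref.~\cite{kim} is consistent with this second case. Its escape scan would then not detect these laws, which govern the onset of the oscillation.

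\textit{Extrapolation doubles the passage exponent of a fold.}---The bounds also show what can be done with a network that is already trained. At a generic fold, $J_c$ has a simple eigenvalue $1$ with right and left eigenvectors $r,l$, where $l^\top r=1$, and all other eigenvalues lie inside the unit circle. With a suitable orientation,
\[
g=l^\top G>0,\qquad b=\tfrac12\,l^\top\partial_z^2F[r,r]>0,
\]
and $\tau\simeq(\pi/2)(gb\varepsilon)^{-1/2}$~\cite{kim}. By Eq.~(\ref{eq:passage}), any improvement requires a nontrivial Jordan block. We create one by iterating
\begin{equation}
z_{t+1}=F\big(z_t+Q(z_t-z_{t-1});h\big),
\label{eq:extra}
\end{equation}
with $z_{-1}=z_0=z_c$ and $Q=rl^\top$. If the other eigenvalues of $J_c$ are real and exceed $-\frac13$, one may instead take $Q=\mathbb I$, which needs no eigenvectors. Each step still uses one evaluation of the block.

The fixed points are unchanged. Appendix~D proves that the memory remains linearly stable near $h_c$, with gap $\simeq\Gamma/2$, and that the new passage time satisfies
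\begin{equation}
\tau_Q\simeq K(gb\varepsilon)^{-1/4},\qquad
P(\tau_Q>N)\simeq\frac{p_cK^4}{gb}\,N^{-4},
\label{eq:quartic}
\end{equation}
where
\[
K=\int_0^\infty\frac{dX}{\sqrt{2X+\frac23X^3}}
=\frac{3^{1/4}}{2^{3/2}}\,\mathrm B(\tfrac14,\tfrac14)\approx3.45
\]
and $\mathrm B$ is the beta function. The passage time now has finite variance. The relation $\tau_Q^2/\tau\to2K^2/\pi$ provides a test with no fitted parameter.

The relaxation exponent cannot be improved in this way. Consider any smooth time-independent scheme, with any finite number of auxiliary variables, whose memory branch is a smooth image of $(z(h),h)$ and ends at the same $h_c$. This branch approaches its endpoint as $O(|\varepsilon|^{1/2})$. Equation~(\ref{eq:shape}) then gives $P(T>N)\ge cN^{-2}$, whatever smooth momentum rule or preconditioner is used.

\textit{Discussion.}---The square-root slowing at a fold is classical~\cite{pomeau,wissel}, and degenerate one-dimensional bottlenecks have other exponents~\cite{kuehn}. Bounds on critical relaxation that depend on the bifurcation type are known in population dynamics~\cite{adachi}. The conversion of a slowing law into a workload tail, and the two-sided amplitude test, are taken from Ref.~\cite{kim}. The new content of Eqs.~(\ref{eq:moment}) and (\ref{eq:optimal}) is that they hold without specifying a bifurcation and are optimal in each dimension. The differential inequality behind Eq.~(\ref{eq:moment}) is related in spirit to Demmel's method for linking condition numbers to the distance from ill-posedness~\cite{demmel}.

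The constructions also use known ingredients. Looped linear transformers with normalization can learn the power method~\cite{wu}. The $n$th-root splitting in Eq.~(\ref{eq:gapn}) is that of an exceptional point~\cite{kato,heiss}, and exceptional points can modify dissipative criticality~\cite{lee}. Here the splitting yields a bistable decision network with the best possible relaxation exponent. Equation~(\ref{eq:extra}) with $Q=\mathbb I$ is Nesterov's extrapolation with unit momentum~\cite{nesterov}, and its $\varepsilon^{-1/4}$ law is that of inertial snap-through~\cite{gomez}. What we add is a proof that the discrete scheme achieves this law at any generic fold while preserving the linear stability of the memory. Equation~(\ref{eq:ns}) is a consequence of the standard normal form.

The results are asymptotic and noiseless. A fixed stopping tolerance can truncate the relaxation tail, and singular or explicitly time-dependent update rules fall outside our assumptions. The hierarchy and the extremal maps are constructed by hand; we do not claim that training finds them. We also do not determine the escape law at the later destruction of a Neimark--Sacker circle. That event, like transient chaos~\cite{lai}, can add slow instances to a workload but cannot remove those counted by our bounds. Equations~(\ref{eq:ns}) and (\ref{eq:quartic}) can be tested on existing trained networks.

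\textit{Conclusion.}---A smooth loop with an erasable memory always has a heavy compute tail. The multiplicity and Jordan structure of its critical eigenvalues limit how light that tail can be, and the resulting limits in each dimension are attained. The fold law is optimal among generic phases and is the first member of a hierarchy with arbitrarily large exponents. Its passage exponent can be doubled at inference time, while its relaxation exponent is fixed by the shape of the memory branch.

\textit{Data availability.}---All results are analytic. No data were generated.

\medskip
\textit{Appendix A: A doubling estimate.}---Let $\Delta$ denote the forward difference in time. Suppose that $y_1,\dots,y_j\ge0$ satisfy
\[
\Delta y_i\ge y_{i+1}\quad(i<j),\qquad \Delta y_j\ge c\,y_1^2,
\]
and that $y_1\ge Y$ at some time, with $0<Y\le1$. All the variables are nondecreasing. Repeated summation shows that $t$ steps later $y_1\ge Y+cY^2\binom tj$. Thus $y_1$ reaches $2Y$ within $CY^{-1/j}$ steps. Summing the geometric series over successive doublings, $y_1$ reaches any fixed level within
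\begin{equation}
O(Y^{-1/j})
\label{eq:double}
\end{equation}
steps, as long as the inequalities remain valid.

\textit{Appendix B: The optimal passage exponent.}---For $d\le2$, the bound~(\ref{eq:optimal}) follows from Eq.~(\ref{eq:passage}). Let $d\ge3$. Equation~(\ref{eq:passage}) again suffices unless $k=\nu=d$. In that case $J_c$ is a single Jordan block with eigenvalue $1$, and we can choose coordinates in which $z_c=0$, $J_c=\mathbb I+S$, and $G_d\ne0$. Subscripts on vectors in this appendix denote components.

We first show that the coefficient $b$ of $z_1^2$ in $F_d$ vanishes. Since $G_d\ne0$, the implicit function theorem shows that the nearby fixed points form one curve,
\[
z=se_1+O(s^2),\qquad\varepsilon=O(s^2).
\]
Along it, $J-\mathbb I=S+O(s)$, with lower-left entry $2bs+O(s^2)$. Its characteristic polynomial is
\[
\mu^d+\sum_{j=1}^{d-1}O(s)\,\mu^j-2bs+O(s^2).
\]
If $b\ne0$, rescaling $\mu$ by $|s|^{1/d}$ shows that the roots are asymptotic to the $d$th roots of $2bs$. For $d\ge3$ and either sign of $s$, one of these has positive real part, so $|1+\mu|>1$. Every nearby fixed point with $s\ne0$ would then be unstable. This contradicts the definition of $z_c$, so $b=0$.

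Now put $A=C_1\varepsilon N^d$, and suppose that $|z_j|\le AN^{1-j}$ for all $j$ at all times before some $t\le N$. The Taylor remainder satisfies $R_i=O(A^2)$ for $i<d$. Because $z_1^2$ is absent from $F_d$,
\[
R_d=O(A^2/N+A^3+\varepsilon A).
\]
For $s\le N$, the entry $(J_c^s)_{ji}$ vanishes if $i<j$ and equals $\binom{s}{i-j}\le N^{i-j}$ otherwise. Summing the recurrence gives, at time $t$,
\[
N^{j-1}|z_j|\le C\big(\varepsilon N^d+N^{d-1}A^2+N^dA^3+N^d\varepsilon A\big),
\]
with $C$ independent of $C_1\ge1$. Take $C_1\ge2C$. If $\varepsilon N^{2d-1}$ is sufficiently small, so are $N^{d-1}A$, $N^dA^2$, and $N^d\varepsilon$, and the right side is at most $A$. The induction closes, and the orbit stays in $U$ up to time $N$. This proves Eq.~(\ref{eq:optimal}).

For sharpness, take $h_c=\frac12$, write $y=z+\varepsilon e_d$, and define $F$ by
\[
y\mapsto(1+\varepsilon)\,y+Sy+y_1^2\,e_d .
\]
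The fixed point $y=0$ is stable for $-\frac12\le\varepsilon<0$, and $z_c=0$. For $\varepsilon>0$ the orbit starts at $y=\varepsilon e_d$ and stays nonnegative, with $y_1(t)\ge\varepsilon\binom{t}{d-1}$. At $t=\lceil\varepsilon^{-1/(2d-1)}\rceil$ it has $y_1\ge c\,\varepsilon^{d/(2d-1)}$. By Eq.~(\ref{eq:double}) with $j=d$, it leaves $U$ within a further $O(\varepsilon^{-1/(2d-1)})$ steps. Hence $P(\tau>N)\le CN^{-(2d-1)}$.

\textit{Appendix C: The Neimark--Sacker laws.}---The center-manifold and normal-form theorems~\cite{kuznetsov} provide local coordinates $(w,y)$, centered at the continued fixed point, in which the center manifold is $y=0$ and
\begin{align*}
w_{t+1}&=\lambda w_t+c_1w_t|w_t|^2\\
&\quad+O\big(|w_t|^4+\|y_t\|\,|w_t|+\|y_t\|^2\big),\\
\|y_{t+1}\|&\le\varrho\,\|y_t\|,\qquad\varrho<1 .
\end{align*}
Here $a=\mathrm{Re}(c_1/\lambda)$ at threshold. The launch point differs from the fixed point by $-\varepsilon(\mathbb I-J_c)^{-1}G+O(\varepsilon^2)$. By the assumption on $G$, we have $c\varepsilon\le|w_0|\le C\varepsilon$, and $\|y_t\|\le C\varepsilon\varrho^t$. As long as $|w_t|\ge|w_0|/2$,
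\begin{align}
\ln\frac{|w_{t+1}|}{|w_t|}&=\kappa\varepsilon+a|w_t|^2\nonumber\\
&\quad+O\big(\varepsilon^2+\varepsilon|w_t|^2+|w_t|^3+\varepsilon\varrho^t\big).
\label{eq:log}
\end{align}

Before $\tau_*$, the right side lies between $\kappa\varepsilon/2$ and $2\kappa\varepsilon$, apart from terms whose sum over time is $O(\varepsilon)$. The condition $|w_t|\ge|w_0|/2$ therefore persists, $\tau_*=O(\varepsilon^{-1}\ln\varepsilon^{-1})$, and
\[
|w_t|\le C\varepsilon^{1/2}e^{-\kappa\varepsilon(\tau_*-t)/2}.
\]
It follows that $\sum_{t<\tau_*}|w_t|^2=O(1)$. Summing Eq.~(\ref{eq:log}) gives
\[
\kappa\varepsilon\tau_*=\ln|w_{\tau_*}/w_0|+O(1)=\tfrac12\ln(1/\varepsilon)+O(1).
\]
This proves Eq.~(\ref{eq:ns}). Inverting it gives the boundary $\varepsilon\simeq\ln N/(2\kappa N)$ of the event $\tau_*>N$, and hence Eq.~(\ref{eq:nstail}).

After $\tau_*$, the term $\varepsilon\varrho^t$ is negligible. If $a>0$, Eq.~(\ref{eq:log}) gives $\Delta|w|^2\ge a|w|^4$ in a small ball $U$. Equation~(\ref{eq:double}) with $j=1$ then bounds the remaining time by $O(1/\varepsilon)$. If $a<0$, the amplitude decreases whenever $|a||w|^2\ge2\kappa\varepsilon$, so it remains $O(\varepsilon^{1/2})$.

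\textit{Appendix D: The extrapolated fold.}---Both $J_c$ and $Q$ preserve the splitting $\mathbb R r\oplus\ker l^\top$. On the second summand the linearization of Eq.~(\ref{eq:extra}) is strictly stable. For $Q=rl^\top$ its nonzero multipliers are eigenvalues of $J_c$. For $Q=\mathbb I$ they solve $\mu^2-2\lambda\mu+\lambda=0$, whose roots lie inside the unit circle when $-\frac13<\lambda<1$.

Below threshold, $\Gamma\simeq2\sqrt{gb|\varepsilon|}$ and $J-J_c=O(\Gamma)$. The off-diagonal blocks of $J$ are thus $O(\Gamma)$, and $\alpha=l^\top Jr=1-\Gamma+O(\Gamma^2)$. The multipliers of Eq.~(\ref{eq:extra}) solve
\[
\det\big[\mu^2\mathbb I-J\big(\mu\mathbb I+(\mu-1)Q\big)\big]=0 .
\]
Two are near $1$, and the rest stay strictly inside the unit circle. For $\mu$ near $1$ the transverse block is invertible, and its Schur complement gives
\[
(\mu-\alpha)^2=-\alpha(1-\alpha)+O(\Gamma^2).
\]
Thus $\mu=\alpha\pm i\sqrt{\alpha(1-\alpha)}+O(\Gamma^{3/2})$ and $|\mu|^2=1-\Gamma+O(\Gamma^{3/2})$. The memory is stable with gap $\simeq\Gamma/2$.

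Above threshold, write $z_t-z_c=u_tr+y_t$ with $l^\top y_t=0$. Put $v_t=u_t-u_{t-1}$, $x_t=u_t+v_t$, and $Y_t=(y_t,y_{t-1})$. In a suitable norm, Taylor expansion gives
\begin{align*}
\Delta v_t&=g\varepsilon+bx_t^2+O(|x_t|^3)\\
&\quad+O\big((|x_t|+\|Y_t\|+\varepsilon)(\|Y_t\|+\varepsilon)\big),\\
\|Y_{t+1}\|&\le\varrho\|Y_t\|+C(\varepsilon+x_t^2+\|Y_t\|^2),
\end{align*}
with $\varrho<1$. Set $C_2=2C/(1-\varrho)$. We claim that, until exit,
\[
0\le v_t\le u_t,\qquad\|Y_t\|\le C_2(\varepsilon+x_t^2).
\]
Both statements hold initially. If they hold at time $t$, then $x_t\le2u_t$ is small and
\begin{equation}
\Delta v_t=(g\varepsilon+bx_t^2)\,[1+O(x_t+\varepsilon)]>0 .
\label{eq:accel}
\end{equation}
Hence $0\le v_{t+1}\le u_{t+1}$ and $x_{t+1}\ge x_t$. For small $U$ and $\varepsilon$ we have $C_2^2(\varepsilon+x_t^2)\le1$, so the recurrence for $Y$ preserves its bound. This proves the claim.

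Now let $\delta=(gb\varepsilon)^{1/4}$, $u_t=(g\varepsilon/b)^{1/2}X_t$, and $v_t=\delta(g\varepsilon/b)^{1/2}V_t$. On bounded sets, Eq.~(\ref{eq:accel}) becomes
\[
\Delta X_t=\delta V_{t+1},\qquad \Delta V_t=\delta\,[1+X_t^2+O(\delta)].
\]
This is a consistent Euler scheme for $X''=1+X^2$ with $X(0)=X'(0)=0$. The first integral $X'^2=2X+\frac23X^3$ shows that the solution blows up at time $K$. The scheme converges uniformly on $[0,\zeta]$ for each $\zeta<K$, so $\liminf\delta\tau_Q\ge K$.

For the upper bound, $\Delta u_t\ge v_t$ and $\Delta v_t\ge\frac b2u_t^2$ until exit. By Eq.~(\ref{eq:double}) with $j=2$, the time remaining after step $\lfloor\zeta/\delta\rfloor$ is at most $CX(\zeta)^{-1/2}/\delta$, with $C$ independent of $\zeta$. Letting $\varepsilon\to0$ and then $\zeta\uparrow K$ gives $\limsup\delta\tau_Q\le K$. This proves Eq.~(\ref{eq:quartic}). For a scalar fold, the state $(z_t,z_{t-1})$ is two dimensional, so this scheme attains $\Theta_2=4$.

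\end{document}
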